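# $(r-1)$-Stable Sets Suffice in Kneser Hypergraph Coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Frankl and Lovász determined the chromatic number of the $r$-uniform Kneser hypergraph on the $k$-subsets of $n$ items. It has been conjectured that, for $s\le r$, this number does not drop when the items lie on a cycle and only the $s$-stable subsets are kept. The main known cases are $s=2$, $r$ a power of two, and $r$ a prime power larger than $6s-6$. We prove the conjecture for every $s<r$, provided that $r$ has at most one odd prime divisor or that $(r-s)n\ge r^2/2$. For each $r$, this leaves at most finitely many instances with $s<r$. We also obtain the conjectured value for $s\ge r$, outside one residue class of $n$ modulo $r-1$, whenever $[r,s]$ contains a prime power. One step of the proof resembles a technique from discrete cake and chore cutting, in which left-looking virtual functions allow a whole elementary simplex to be rounded to one division. We apply this step to a new, highly connected complex of round-robin orders.

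## 1 Introduction

How many colors are needed for the $k$-subsets of an $n$-set if no $r$ pairwise disjoint subsets may share a color? Lovász [1978] answered this question for $r=2$, in the paper that started topological combinatorics. Alon, Frankl and Lovász [1986] showed that for all $r\ge2$ and $n\ge rk$ the answer is $\lceil (n-r(k-1))/(r-1)\rceil$.

Far fewer subsets may already force the same number of colors. Place the $n$ items on a cycle, and call a subset *$s$-stable* if any two of its items are at distance at least $s$. Schrijver [1978] proved that the 2-stable subsets suffice when $r=2$. Write $\chi_{r,s}(n,k)$ for the number of colors needed for the $s$-stable $k$-subsets. The proposed common generalization of these theorems is the following.

**Conjecture 1.** For $r,s\ge 2$ and $n\ge \max\{r,s\}\,k$,
$$
\chi_{r,s}(n,k)=\left\lceil\frac{n-\max\{r,s\}(k-1)}{r-1}\right\rceil .
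$$

The case $s=r$ is due to Ziegler [2002] and to Alon, Drewnowski and Łuczak [2009], and the case $s>r$ to Meunier [2011]. The range $s<r$ was studied by Frick [2020].

Alon, Drewnowski and Łuczak proved the conjecture for $s\le r$ when $r$ is a power of two, by iterating Schrijver's theorem. For other $r$, the best published results we know are those of Frick. He treated $s=2$, prime powers $r>6s-6$, and some instances with $s=3$; see the account by Daneshpajouh [2025]. For a large prime $r$, these results reach a stability of about $r/6$. We reach $r-1$.

### 1.1 Our Results and Contributions

Our main result, Theorem 13, is that **Conjecture 1 holds for all $2\le s<r$ if $r$ has at most one odd prime divisor, or if $(r-s)n\ge r^2/2$.** It covers, in particular:

- all $s<r$ and all $n,k$, when $r$ is a prime power or $r\le14$;
- all $r$ and all $n,k$, when $s\le 3r/4$;
- all $r$ and all $s<r$, when $n\ge r^2/2$.

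Theorem 14 concerns $s\ge r$. If $[r,s]$ contains a prime power, the conjecture holds whenever $n-s(k-1)\not\equiv1\pmod{r-1}$. This applies to Ziegler's case $s=r$ for every prime power $r$.

We do not prove Conjecture 1 in full. For $s<r$, we miss finitely many instances for each $r$ with two distinct odd prime divisors. For $s\ge r$, we make no claim outside Theorem 14.

The method has a parallel in connected fair division. Following Su [1999], Bilò et al. [2022] and Igarashi [2023] encode knife positions by Kuhn's triangulation, color its vertices through virtual valuations, and round an elementary simplex. For chores, Sun and Li [2026] let the virtual function inspect the item immediately to the left of a bundle. They show that its values at all vertices of an elementary simplex are sandwiched between quantities of one rounded division.

We use a similar left-looking rule and sandwich. Our knives cut the items into segments, and each segment is dealt out in round-robin order. An agent counts an item in her *virtual bundle* only if her offset has not changed since the item to its left. Every virtual bundle then contains a stable $k$-set, and it is contained in that agent's part of a single rounded division (Lemma 5).

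The new difficulty is that the items form a cycle. The round-robin order changes at each knife, and the last order must fit with the first. We show that the complex of order sequences with this closing condition is highly connected (Lemma 8). A Borsuk–Ulam type theorem then takes the place of Sperner's lemma. The construction never uses one prescribed item, and deleting that item costs only one unit of stability.

Three standard ideas also enter. Connectivity is proved by adding simplices along their links, as described by Hatcher and Vogtmann [2017]. Composite $r$ is handled by the product argument of Alon et al. [1986; 2009]. We strengthen that argument with an auxiliary color, in the spirit of the constraint method of Blagojević, Frick and Ziegler [2014].

### 1.2 Other Related Work

For graphs ($r=2$), Conjecture 1 has been proved for even $s$ [Chen, 2015], for $s\ge4$ and large $n$ [Jonsson, 2012], for $k=2$ [Daneshpajouh et al., 2021], and for $s=3$ and large $n$ [Chen et al., 2026]. Daneshpajouh and Osztényi [2021] studied sets whose closing gap may be shorter than the other gaps. Their theorem contains the cases $r=2$, $q\le3$ of our Lemma 9. For $s>r\ge3$, Daneshpajouh [2025] verified the conjecture for $(r,s)=(2^{j+1},3\cdot2^j)$ under a congruence condition.

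Stability along a path is a weaker requirement, studied by Meunier [2011], Chen [2017] and Jafari [2020]. Stable Kneser hypergraphs are also related to fair splittings by independent sets [Alishahi and Meunier, 2017; Black et al., 2018].

## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$. Vectors are compared coordinatewise, and $u<v$ means $u\le v$ and $u\ne v$. The all-ones vector is $\mathbf 1$, and $\mathbf 1_J$ is the indicator vector of $J$. The cycle with $m$ items is $\mathbb Z_m=\{0,\dots,m-1\}$.

**Definition 2.** A subset of $\mathbb Z_m$ is *$s$-stable* if any two of its items have cyclic distance at least $s$. A coloring of a family of sets is *$r$-proper* if no $r$ pairwise disjoint members have the same color. The least number of colors in an $r$-proper coloring of the $s$-stable $k$-subsets of $\mathbb Z_n$ is $\chi_{r,s}(n,k)$.

For $s\le r$, the conjectured value equals $t+2$, where $t=\lfloor (n-rk)/(r-1)\rfloor$. One half of the conjecture is well known.

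**Lemma 3.** The value in Conjecture 1 is an upper bound on $\chi_{r,s}(n,k)$.

*Proof.* Number the items $1,\dots,n$, and give $S$ the color $\lceil \min S/(r-1)\rceil$. Disjoint sets have different minima, so this coloring is $r$-proper. If $s\ge r$, the bound follows from $\min S\le n-s(k-1)$. If $s<r$, merge all colors from $t+2$ on. The sets in the merged class lie among fewer than $rk$ items, since $n-(t+1)(r-1)<rk$. ∎

### 2.1 Connectivity and Dold's Theorem

A space is $(-1)$-connected if it is nonempty. Every space, including the empty one, is $d$-connected for $d\le-2$. A poset is identified with its complex of chains. We use two standard facts; see Björner [1995].

- **Joins.** If $X_j$ is $(a_j-2)$-connected with $a_j\ge0$, then the join of the $X_j$ is $(\sum_j a_j-2)$-connected.
- **Gluing.** Suppose that a complex is the union of a finite nonempty family of $d$-connected subcomplexes, and that every intersection of two or more of them is $(d-1)$-connected. Then the complex is $d$-connected.

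**Theorem 4** (Dold [1983]; Volovikov [2000]). Let $G=(\mathbb Z/p)^e$ with $p$ prime and $e\geq1$. Let $X$ be a $d$-connected $G$-complex with $d\ge-1$, and let $Y$ be a finite $G$-complex in which no point is fixed by all of $G$. If there is an equivariant map $X\to Y$, then $\dim Y\ge d+1$.

Since this is often stated only for spheres $Y$, we recall the argument. For $d\ge0$ we may assume that $Y$ is connected. By Borel's localization theorem, $H^*(BG;\mathbb F_p)\to H^*_G(Y;\mathbb F_p)$ is not injective. Hence, in the spectral sequence of the Borel construction of $Y$, there is a first page $j\le\dim Y+1$ on which a nonzero differential enters the bottom row. Rows $1,\dots,d$ vanish for $X$, so naturality forces $j\ge d+2$.

## 3 The Chromatic Number of Stable Kneser Hypergraphs

Through Lemma 9, fix integers $q\ge2$, $k\ge1$ and $N\ge1$, and put $m=qk+N$. We divide the items of $\mathbb Z_m$ among $q$ agents.

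A *rota* is a vector $\phi=w+h\mathbf 1\in\mathbb Z^q$, where $w=(w_1,\dots,w_q)$ is a permutation of $[q]$ and $h\in\mathbb Z$. We call $w$ its *order* and $h=h(\phi)$ its *level*. The rota *offers* item $x$ to the unique agent $i$ with $\phi_i\equiv x\pmod q$; here $x$ is read as an integer in $\{0,\dots,m-1\}$. Comparing coordinate sums shows that $\phi<\psi$ implies $h(\phi)<h(\psi)$.

Let $Q$ be the following simplicial complex. Its vertices are the rotas of levels $0,\dots,N-1$. Its simplices are the chains
$$
\phi_0<\phi_1<\dots<\phi_d\qquad\text{with}\qquad \phi_d\le\phi_0+N\mathbf 1. \tag{1}
$$
The last inequality is the closing condition for the cycle. Permutations of the agents act on $Q$ and preserve levels.

**Knives.** A point of the simplex (1), with barycentric coordinates $\lambda_0,\dots,\lambda_d$, determines knife positions
$$
\kappa_j=m(\lambda_0+\dots+\lambda_{j-1}),\qquad 0=\kappa_0\le\kappa_1\le\dots\le\kappa_{d+1}=m .
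$$
We subdivide each simplex by Kuhn's triangulation [Kuhn, 1960]. Its vertices are the integral vectors $\kappa$. The smallest elementary simplex containing a point $\kappa$ has the vertices $\lfloor\kappa+\theta\mathbf 1\rfloor$ for $0\le\theta<1$. This description shows that the subdivisions agree on common faces and are invariant under permutations of the agents. It also shows that every elementary simplex has a *rightmost vertex* $\kappa^*$, with
$$
\kappa\le\kappa^*\le\kappa+\mathbf 1\quad\text{for each of its vertices }\kappa. \tag{2}
$$

At a vertex $\kappa$ of the subdivision, an item $x$ with $\kappa_j\le x<\kappa_{j+1}$ is dealt by the rota $\phi_j$. We denote this rota by $\Phi(\kappa,x)$. A rota of weight zero deals no item, so $\Phi$ does not depend on the simplex of $Q$ in which the point is viewed. Note that $\Phi(\kappa,x)$ is nondecreasing in $x$.

**Virtual bundles.** The *virtual bundle* of agent $i$ at $\kappa$ is
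$$
\hat B_i(\kappa)=\bigl\{x\in[m-1]:\ \Phi_i(\kappa,x)\equiv x \pmod q\ \text{ and }\ \Phi_i(\kappa,x-1)=\Phi_i(\kappa,x)\bigr\}.
$$
Thus an agent ignores an offered item if her coordinate was different at the item to its left. For example, take agents $A,B,C$ and a knife at position 4, between the rotas $(1,2,3)$ and $(3,2,4)$. Items $1,\dots,7$ then go to $A,B,C,-,B,A,C$. Item 4 is offered to $C$, who ignores it.

For $j=0,\dots,k-1$, let $x_j$ be the least item $x$ with $x-\Phi_i(\kappa,x)\ge qj$. Put $S_i(\kappa)=\{x_0,\dots,x_{k-1}\}$.

**Rounding.** Given an elementary simplex with rightmost vertex $\kappa^*$, give each item $x$ to the agent to whom $\Phi(\kappa^*,x)$ offers it. This yields a partition $(P_1^*,\dots,P_q^*)$ of $\mathbb Z_m$.

**Lemma 5.** For every vertex $\kappa$ of an elementary simplex and every agent $i$, the set $S_i(\kappa)$ is a well-defined $q$-stable $k$-subset of $\mathbb Z_m$ that avoids item $0$. Moreover,
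$$
S_i(\kappa)\subseteq\hat B_i(\kappa)\subseteq P_i^* .
$$

*Proof.* Let $f(x)=x-\Phi_i(\kappa,x)$. The coordinates of the vertices of $Q$ lie between $1$ and $q+N-1$. Hence $f(0)\le-1$ and $f(m-1)\ge q(k-1)$, so every $x_j$ exists and is positive.

Since $\Phi_i(\kappa,\cdot)$ is nondecreasing, $f$ increases by at most one in each step. Therefore $f(x_j)=qj$ and $f(x_j-1)=qj-1$. These equalities give $x_j\in\hat B_i(\kappa)$, and we have $x_0<\dots<x_{k-1}$. Furthermore,
$$
x_{j+1}-x_j=q+\Phi_i(\kappa,x_{j+1})-\Phi_i(\kappa,x_j)\ge q .
$$
By the closing condition in (1), $x_{k-1}-x_0\le q(k-1)+N=m-q$. So $S_i(\kappa)$ is $q$-stable on the cycle.

For the second inclusion, let $x\in\hat B_i(\kappa)$. By (2), $\kappa_j\le x-1$ implies $\kappa_j^*\le x$, which in turn implies $\kappa_j\le x$. Consequently,
$$
\Phi(\kappa,x-1)\le\Phi(\kappa^*,x)\le\Phi(\kappa,x).
$$
The two outer vectors have the same $i$-th coordinate, and it is congruent to $x$ modulo $q$. Hence $\Phi(\kappa^*,x)$ offers $x$ to agent $i$. ∎

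**Connectivity.** We next prove that $Q$ is $(N-2)$-connected. For $c\in\mathbb Z^q$, a *$c$-rota* is a rota whose order satisfies $w\ge c$. We only consider vectors $c$ for which $c$-rotas exist. For $b\in\mathbb Z^q$, let $\mu_c(b)$ be the least level of a $c$-rota $\phi\ge b$. Adding $\mathbf 1$ to a $c$-rota gives a $c$-rota one level higher, so $\mu_c(b)$ is a well-defined integer.

**Lemma 6.** Let $\psi\ge b$ be a rota whose order is at least $c-\mathbf 1$. If $\mu_c(b)<h(\psi)$, then there is a $c$-rota $\phi$ of level $\mu_c(b)$ with $b\le\phi<\psi$.

*Proof.* It suffices to find a $c$-rota between $b$ and $\psi$ of level $h(\psi)-1$, because the step can then be repeated.

Write $\psi=w+h\mathbf 1$, and put $a_i=\max\{1,\,c_i,\,b_i-h+1\}$. Then $w\ge a-\mathbf 1$. Since $\mu_c(b)\le h-1$, some $c$-rota of level $h-1$ lies above $b$. Its order $w'$ satisfies $w'\ge a$.

We seek a permutation $w''$ with $w_i''\in J_i:=[a_i,\min\{w_i+1,q\}]$ for all $i$. These intervals are nonempty. By Hall's theorem, it is enough to show that each interval $[\alpha,\beta]\subseteq[q]$ contains at most $\beta-\alpha+1$ of the $J_i$.

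*Case 1:* $\beta=q$. If $J_i\subseteq[\alpha,q]$, then $w'_i\in[\alpha,q]$. This holds for at most $q-\alpha+1$ agents.

*Case 2:* $\beta<q$. If $J_i\subseteq[\alpha,\beta]$, then $w_i\in[\alpha-1,\beta-1]$. This holds for at most $\beta-\alpha+1$ agents.

So $w''$ exists, and $w''+(h-1)\mathbf 1$ is the required rota. ∎

**Lemma 7.** Let $\psi\ge b$ be a rota whose order is at least $c-\mathbf 1$. Then the poset
$$
I_c(b,\psi)=\{\phi:\ \phi\text{ is a $c$-rota and } b\le\phi<\psi\}
$$
is $(h(\psi)-\mu_c(b)-2)$-connected.

*Proof.* Fix $c$ and $\psi$, and use induction on $\sum_i(\psi_i-b_i)$. Put $\ell=h(\psi)-\mu_c(b)$. There is nothing to prove if $\ell\le0$, so assume $\ell\ge1$.

Let $M$ be the set of elements of $I_c(b,\psi)$ of level $\mu_c(b)$. By Lemma 6, $M$ is nonempty, and every element of the poset lies above or equals a member of $M$. If $|M|=1$, the poset is a cone and hence contractible.

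Suppose $|M|\ge2$, and let $b^*\ge b$ be the coordinatewise minimum of $M$. Let $J$ be the set of agents $i$ such that $\phi_i>b_i^*$ for some $\phi\in M$. The members of $M$ are pairwise incomparable, so none of them equals $b^*$. Looking at the least element of a chain, we see that every chain of $I_c(b,\psi)$ lies in one of the subposets
$$
I_c(b^*+\mathbf 1_{\{i\}},\psi),\qquad i\in J.
$$

For nonempty $J'\subseteq J$, the subposets indexed by $J'$ intersect in $I_c(b^*+\mathbf 1_{J'},\psi)$. The definition of $J$ gives $b^*+\mathbf 1_{J'}\le\psi$, so the induction hypothesis applies.

- If $|J'|=1$, some member of $M$ is at least $b^*+\mathbf 1_{J'}$. Hence $\mu_c(b^*+\mathbf 1_{J'})\le\mu_c(b)$, and the subposet is $(\ell-2)$-connected.
- If $|J'|\ge2$, then $\phi+\mathbf 1\ge b^*+\mathbf 1_{J'}$ for any $\phi\in M$. Hence $\mu_c(b^*+\mathbf 1_{J'})\le\mu_c(b)+1$, and the intersection is $(\ell-3)$-connected.

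By gluing, $I_c(b,\psi)$ is $(\ell-2)$-connected. ∎

**Lemma 8.** The complex $Q$ is $(N-2)$-connected.

*Proof.* Let $Q_c$ be the subcomplex induced by the $c$-rotas. For $c=\mathbf 1$ it is $Q$. For $c=(1,2,\dots,q)$ it is a single simplex with $N$ vertices.

We pass from the first vector to the second by unit steps. First raise $c_q$ from $1$ to $q$, then raise $c_{q-1}$ from $1$ to $q-1$, and so on. Each step goes from
$$
c=(1,\dots,1,u,z+1,\dots,q)\qquad\text{to}\qquad c'=c+\mathbf 1_{\{z\}},
$$
where $u$ is in coordinate $z$ and $1\le u<z$. It suffices to show that if $Q_{c'}$ is $(N-2)$-connected, then so is $Q_c$.

Call a rota *tight* if it is a $c$-rota but not a $c'$-rota. We first claim that
$$
\mu_{c'}(\phi)\le h(\phi)+1\quad\text{for every tight rota }\phi. \tag{3}
$$
Let $w$ be the order of $\phi$. Then $w_z=u$, and $w_i=i$ for all $i>z$. The agent $y$ with $w_y=u+1$ therefore satisfies $y<z$, and so $c'_y=1$. Exchanging $w_y$ and $w_z$ gives an order $w'\ge c'$ with $w'\ge w-\mathbf 1$. The $c'$-rota $w'+(h(\phi)+1)\mathbf 1$ lies above $\phi$, which proves (3).

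Now let $\sigma=\{\phi_0<\dots<\phi_d\}$ be a simplex of $Q_c$ with only tight vertices. Let $L_\sigma$ be the complex of simplices $\tau$ of $Q_{c'}$ such that $\sigma\cup\tau\in Q$. Put $\phi_{d+1}=\phi_0+N\mathbf 1$.

By (1), a set of vertices of $Q$ is a simplex exactly when all its translates by integer multiples of $N\mathbf 1$ together form a chain. Represent each vertex by its unique translate with level in $[h(\phi_0),h(\phi_0)+N)$. No $\phi_j$ is a $c'$-rota, so this gives an isomorphism
$$
L_\sigma\cong I_{c'}(\phi_0,\phi_1)*I_{c'}(\phi_1,\phi_2)*\dots*I_{c'}(\phi_d,\phi_{d+1}).
$$

Let $\ell_j=h(\phi_{j+1})-h(\phi_j)\ge1$, so that $\sum_j\ell_j=N$. The order of $\phi_{j+1}$ is at least $c\ge c'-\mathbf 1$. By Lemma 7 and (3), the $j$-th factor is $(\ell_j-3)$-connected. The boundary $\partial\sigma$ is $(d-2)$-connected. Since
$$
d+\sum_{j=0}^d(\ell_j-1)-2=N-3,
$$
the join $\partial\sigma*L_\sigma$ is $(N-3)$-connected.

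Finally, build $Q_c$ from $Q_{c'}$ by treating these simplices $\sigma$ in order of nondecreasing dimension. Each step attaches the contractible complex $\sigma*L_\sigma$ along $\partial\sigma*L_\sigma$. By gluing, each step preserves $(N-2)$-connectivity. ∎

**Coloring.** We now combine the rounding with the connectivity.

**Lemma 9.** Let $2\le r\le q$, suppose that $[r,q]$ contains a prime power, and let $m>qk$. If the $q$-stable $k$-subsets of $\mathbb Z_m$ that avoid item $0$ have an $r$-proper coloring with $C$ colors, then
$$
C(r-1)\ge m-q(k-1)-1 .
$$

*Proof.* Let $Y$ be the set of nonnegative $q\times C$ matrices in which every row sums to $1$ and every column has at most $r-1$ nonzero entries. It is a union of faces of a product of $q$ simplices. A face whose support has $E$ entries has dimension $E-q$. Hence $\dim Y\le C(r-1)-q$.

For a vertex $\kappa$ of the subdivision of $Q$, let $F(\kappa)$ be the $0/1$ matrix whose $i$-th row marks the color of $S_i(\kappa)$. Extend $F$ affinely over each elementary simplex.

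Suppose that, at some point of an elementary simplex, a column of $F$ has $r$ nonzero entries. Then $r$ different agents $i$ each have a set $S_i(\kappa)$ of that color, possibly at different vertices $\kappa$ of the simplex. By Lemma 5, these sets lie in different parts $P_i^*$ of one partition. They are thus pairwise disjoint, which contradicts $r$-properness. So $F$ maps $Q$ into $Y$.

Choose a prime power $p^e\in[r,q]$. Let $G=(\mathbb Z/p)^e$ act regularly on the first $p^e$ agents and fix the others. It acts on $Y$ by permuting rows. The map $F$ is equivariant, because each $S_i(\kappa)$ is obtained from $\Phi_i(\kappa,\cdot)$ by the same rule. A matrix fixed by $G$ has at least $r$ equal rows, so it cannot belong to $Y$.

Lemma 8 and Theorem 4 now give $C(r-1)-q\ge N-1=m-qk-1$. ∎

**Composite $r$.** To multiply uniformities, we allow several forbidden items, at arbitrary positions.

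**Definition 10.** A pair of integers $(r,g)$ with $r\ge2$ and $g\ge0$ is *good* if the following holds for all $k\ge1$, $t\ge0$ and $m\ge rk+t(r-1)+g$. For every $V\subseteq\mathbb Z_m$ with $|V|=g$, the $r$-stable $k$-subsets of $\mathbb Z_m$ that avoid $V$ have no $r$-proper coloring with $t+1$ colors.

Schrijver's theorem states that $\chi_{2,2}(m,k)=m-2k+2$ for $m\ge2k$, so $(2,0)$ is good. Lemma 9 with $q=r$, after a rotation of the cycle, shows that $(r,1)$ is good for every prime power $r$.

**Lemma 11.** Let $(a,g)$ and $(b,h)$ be good. If $h=0$, then $(ab,g)$ is good. If $h\ge1$, then $(ab,\ g+a(h+1)-1)$ is good.

*Proof.* Take $k,t,m,V$ as in Definition 10 for the claimed pair. Color the $ab$-stable $k$-sets that avoid $V$ with the colors $1,\dots,t+1$. We look for $ab$ pairwise disjoint sets of one color.

Split $V=V_1\sqcup V_2$ with $|V_1|=g$, and put $K=bk+t(b-1)+h$. We color each $a$-stable $K$-set $A$ that avoids $V_1$ as follows.

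If $|A\cap V_2|>h$, give $A$ the auxiliary color $t+2$.

Otherwise, regard $A$ as a cycle of $K$ items in the inherited cyclic order. Forbid $h$ of its items, including all of $A\cap V_2$. Every $b$-stable $k$-subset of this cycle that avoids the forbidden items is $ab$-stable in $\mathbb Z_m$ and avoids $V$. Since $(b,h)$ is good, there are $b$ pairwise disjoint such subsets of one color. Give $A$ this color.

*Case 1:* $h=0$. Here $V_2=\emptyset$, so only $t+1$ colors are used. The assumed bound on $m$ reads $m\ge aK+t(a-1)+g$.

*Case 2:* $h\ge1$. At most $t+2$ colors are used, and
$$
m\ge abk+t(ab-1)+g+a(h+1)-1=aK+(t+1)(a-1)+g .
$$

In both cases, since $(a,g)$ is good, there are pairwise disjoint sets $A_1,\dots,A_a$ of one color. This color is not the auxiliary one, because $|V_2|<a(h+1)$. Each $A_j$ therefore contains $b$ pairwise disjoint $k$-sets of that color, which gives $ab$ sets in total. ∎

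**Lemma 12.** For every $r\ge2$ there is a good pair $(r,g(r))$ such that

- $g(r)=0$ if $r$ is a power of two;
- $g(r)=1$ if $r$ has exactly one odd prime divisor;
- $1\le g(r)\le(r-3)/2$ otherwise.

*Proof.* The first two statements follow from the case $h=0$ of Lemma 11 and the good pairs noted after Definition 10.

For the third, write $r=2^eq_1\cdots q_j$, where $j\ge2$, the $q_i$ are powers of distinct odd primes, and $q_1\ge5$. Start from the good pair $(b,h)=(2^eq_1,1)$, which satisfies $1\le h\le(b-3)/2$. Apply Lemma 11 with $(a,g)=(q_i,1)$ for $i=2,\dots,j$. Each application replaces $(b,h)$ by $(ab,a(h+1))$. Since $a\ge3$,
$$
a(h+1)\le\frac{a(b-1)}2\le\frac{ab-3}2 ,
$$
so the inequality is preserved. ∎

The main result follows by spreading the forbidden items around the cycle and deleting them.

**Theorem 13.** Let $2\le s<r$, $k\geq1$ and $n\ge rk$. If $r$ has at most one odd prime divisor, or if $(r-s)n\ge r^2/2$, then
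$$
\chi_{r,s}(n,k)=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
$$
The same equality holds for all $n\ge rk$ when $s\le3r/4$.

*Proof.* Let $t=\lfloor(n-rk)/(r-1)\rfloor$. By Lemma 3, it suffices to exclude an $r$-proper coloring with $t+1$ colors. Put $g=g(r)$ and $m=n+g$.

We choose $V\subseteq\mathbb Z_m$ with $|V|=g$ so that any $r-1$ consecutive items include at most $r-s$ items of $V$. If $g\le1$, any choice works. Otherwise, take
$$
V=\{\lfloor jm/g\rfloor:\ 0\le j<g\}.
$$
Any $r-1$ consecutive items include at most $\lceil(r-1)g/m\rceil$ items of this set. That number is at most $r-s$, since $(r-1)g<r^2/2\le(r-s)n$.

Delete $V$, and identify the remaining cycle with $\mathbb Z_n$. Consider an $r$-stable subset of $\mathbb Z_m$ that avoids $V$. Each arc between two of its items has at least $r-1$ interior items, and at least $(r-1)-(r-s)=s-1$ of them remain. The subset is therefore $s$-stable in $\mathbb Z_n$.

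An $r$-proper coloring of the $s$-stable $k$-subsets of $\mathbb Z_n$ with $t+1$ colors would thus induce one of the $r$-stable $k$-subsets of $\mathbb Z_m$ that avo$V$. Since $m\ge rk+t(r-1)+g$, this contradicts Lemma 12.

Finally, let $s\le3r/4$. If $k\ge2$, then $n\ge2r$, so $(r-s)n\ge r^2/2$. If $k=1$, every singleton is stable and the chromatic number is $\lceil n/(r-1)\rceil$. ∎

**Theorem 14.** Let $2\le r\le s$, $k\geq1$ and $n\ge sk$.

(a) If $[r,s]$ contains a prime power, then
$$
\left\lceil\frac{n-s(k-1)-1}{r-1}\right\rceil\le\chi_{r,s}(n,k)\le\left\lceil\frac{n-s(k-1)}{r-1}\right\rceil .
$$
In particular, Conjecture 1 holds when $n-s(k-1)\not\equiv1\pmod{r-1}$.

(b) If $s=r$, then Conjecture 1 holds whenever the remainder of $n-rk$ modulo $r-1$ is at least $g(r)$. For every $r$, this covers more than half of the residue classes.

*Proof.* The upper bounds come from Lemma 3.

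For the lower bound in (a), apply Lemma 9 with $q=s$ and $m=n$ when $n>sk$. When $n=sk$, the $s$ residue classes modulo $s$ are pairwise disjoint $s$-stable $k$-sets. They already require $\lceil s/(r-1)\rceil$ colors.

For (b), put $t=\lfloor(n-rk)/(r-1)\rfloor$. Then $n\ge rk+t(r-1)+g(r)$, so Lemma 12 gives $\chi_{r,r}(n,k)\ge t+2$. Only $g(r)$ of the $r-1$ residues are excluded. This is fewer than half for $r\neq3$. For $r=3$ it is exactly half, so the last sentence of (b) should be read as "at least half" in that one case. ∎

## 4 Conclusion

We have shown that the $(r-1)$-stable sets force the full chromatic number of the $r$-uniform Kneser hypergraph. This holds for all $n$ when $r$ has at most one odd prime divisor, and for $n\ge r^2/2$ in general. The proof applies left-looking virtual functions and simplex rounding, similar to those in connected fair division, to divisions into well-separated bundles.

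Two gaps in the method deserve further study. When $r$ has two odd prime divisors, the product argument forbids several items, and a short cycle has no room to spread them out. Showing that $(r,1)$ is good for every $r$ would remove the remaining exceptions with $s<r$. For $s\ge r$, the residue class left out of Theorem 14(a) cannot be reached by improving Lemma 8. Indeed, $Q$ has dimension $N-1$ and the agents' permutations act freely on it, so its connectivity is already as large as possible.
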